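\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RP}{\mathbf{R}P}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Dynamics of the Tautological Foliations\\ of Anosov Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Anosov representation of a closed surface group into $SL(3,\R)$ defines
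a closed flag $3$--manifold, which carries two tautological foliations of
dimension one. Goldman's transversely affine deformations of horocyclic flows
are special cases. We describe the dynamics of these foliations in all the
cases where it was unknown, namely when the representation is not Hitchin and
the foliation is not horocyclic. Lebesgue almost every orbit is
equidistributed with respect to one of finitely many hyperbolic SRB measures.
In particular the entropy is positive and, contrary to an expectation of
Barbot, there are infinitely many periodic orbits; we compute their growth
exponent. When the flow preserves a volume, it is ergodic and its periodic
orbits are dense. These results come from a study of the pairs of points of
the limit curve which see each other.
\end{abstract}

\section{Introduction}

In all that follows, $\Gamma$ is the fundamental group of a closed orientable
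surface of genus at least two. A \emph{flag} is a pair $(p,d)$ made of a line
$d$ of $\RP^2$ and a point $p$ of $d$. An Anosov representation
$\rho\colon\Gamma\to SL(3,\R)$, in the sense of F~Labourie \cite{La}, preserves
a Jordan curve $\Lambda$ in the projective plane and a Jordan curve
$\Lambda^*$ in the dual plane. It acts freely, properly and cocompactly on the
set $\Omega$ of flags with $p\notin\Lambda$ and $d\notin\Lambda^*$
\cite{Ba10,GW}. The quotient $M$ is an \emph{Anosov flag manifold}.

Keeping either $p$ or $d$ fixed defines on $M$ two analytic foliations by
curves, the \emph{tautological foliations}. Duality exchanges them, so it is
enough to study the one along which $d$ is fixed. We call it $\Phi$. There are
three cases.

\begin{enumerate}
\item \emph{Hitchin representations:} the curve $\Lambda$ is convex. On each
component of $M$, the foliation $\Phi$ is either a foliation by circles or, up
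to a double covering, the orbit foliation of a geodesic flow \cite{Ba10}.

\item \emph{Representations preserving a projective line:} the curve $\Lambda$
is this line, and $\Phi$ is topologically conjugate to the horocyclic foliation
of an Anosov flow \cite{Ba01,Ba10}. It is minimal and uniquely ergodic.

\item \emph{Pure representations:} we give this name to all the other Anosov
representations. They are the subject of this paper.
\end{enumerate}

Pure representations form an open set. The simplest ones are deformations of
the \emph{special linear} representations $j\oplus 1$, where
$j\colon\Gamma\to SL(2,\R)$ is discrete and faithful; see \cite{BD} for further
examples. When a pure representation fixes a point of $\RP^2$, the foliation
$\Phi$ is transversely affine. It is then one of the deformations of horocyclic
foliations introduced by W~Goldman and discussed by S~Matsumoto \cite{Ma},
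called \emph{pure Goldman foliations} in \cite{Ba01}. When $\rho$ fixes a
non-zero vector, $\Phi$ preserves a transverse area.

T~Barbot proved that in the pure case $\Phi$ is neither minimal nor Anosov
\cite{Ba01,Ba10}. He asked whether it has periodic orbits, what its ergodic
properties are, and whether its entropy is positive
\cite[Questions 1, 4 and 5]{Ba01}. In \cite{Ba10} (introduction and Question~5
of the arXiv version) he expressed the suspicion that periodic orbits never
exist. More has since been learnt about the size of $\Lambda$ (see for instance
\cite{Yao}), but to our knowledge the three questions have remained open for
every pure representation.

We answer them here. Let $\rho$ be pure. The foliation $\Phi$ is orientable;
let $\Phi^t$ be the flow of any smooth non-singular vector field tangent to it.
The \emph{basin} of an invariant probability measure $m$ is the set of points
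whose forward orbit is equidistributed with respect to $m$. Our main result is
(section \ref{physical}):

\begin{thmA}
For every pure representation, there are finitely many ergodic
$\Phi^t$--invariant probability measures $m_1,\dots,m_r$ whose basins have
positive volume and cover Lebesgue almost all of $M$. Every $m_i$ has one
positive and one negative Lyapunov exponent, and its entropy equals its positive
exponent. In particular, $\Phi^t$ has positive topological entropy.
\end{thmA}

By \cite{LY}, the entropy formula means that the $m_i$ are
Sinai--Ruelle--Bowen (SRB) measures. No genericity is required of $\rho$, and
it need not be close to a special linear representation. The periodic orbits
are described as follows (section \ref{periodic}):

\begin{thmB}
For every pure representation, $\Phi^t$ has infinitely many periodic orbits.
They are all hyperbolic saddles, and the closure of their union contains the
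supports of the $m_i$. If $J(\theta)>1$ denotes the unstable multiplier of the
periodic orbit $\theta$, then $\sum_\theta J(\theta)^{-s}$ converges for $s>1$
and diverges for $s<1$.
\end{thmB}

If $\rho$ fixes a vector, its linear part defines a hyperbolic surface, and
$J(\theta)=e^{L/2}$, where $L$ is the length of the closed geodesic associated
to $\theta$. The closed geodesics which are realised by periodic orbits
therefore have growth exponent exactly $1/2$. Every pure Goldman manifold of
\cite{Ba01} has a finite covering in common with one of our manifolds, so every
pure Goldman foliation has periodic orbits and positive entropy.

For volume preserving flows and for small deformations we get more (section
\ref{ergodic}):

\begin{thmC}
Let $\rho$ be pure, and assume that $\Phi^t$ preserves a smooth volume, as is
the case when $\rho$ fixes a non-zero vector. Then the volume is ergodic,
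non-uniformly hyperbolic and of positive entropy, and the periodic orbits are
dense in $M$. Moreover, $r=1$ for every pure representation close enough to
$\rho$, and for every pure representation close enough to a given special
linear representation.
\end{thmC}

We do not know whether $r=1$ in general.

The proofs rest on the following picture. An orbit of $\Phi^t$ is a segment
which joins two points of $\Lambda$ without meeting $\Lambda$ in between. Since
$\Lambda$ is a copy of $\partial\Gamma$, such a segment usually determines a
geodesic of the surface. This correspondence is discontinuous: a segment which
grazes $\Lambda$ gives an orbit with a long excursion that the geodesic does not
follow. The key point (Lemma \ref{contact}) is that a line which touches
$\Lambda$ from one side does so along a very small set. This controls both the
part of $\Lambda$ visible from a point and the duration of the excursions.

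Several classical ideas are used along the way. Lemma \ref{contact} is
reminiscent of the sparseness of simple geodesics \cite{BS}. Proposition
\ref{growth} follows the scheme of the Lasota--Yorke inequality \cite{LaY} and
of the growth lemmas for billiards \cite{Ch}. The invariant measures are built
by pushing forward Lebesgue measure on an unstable leaf, as in \cite{PS}, and
Lemma \ref{closing} plays the role of A~Katok's closing lemma \cite{Ka}. For
graphs of functions, Lemma \ref{cross} is the ``order claim'' of computational
geometry \cite{BKM}. General existence theorems for SRB measures, such as that
of D~Burguet for surface diffeomorphisms \cite{Bu}, assume a positive Lyapunov
exponent on a set of positive volume. No such information was available here,
and we do not use them.

Some remaining problems are listed in the Conclusion.

\section{Preliminaries}

\subsection{Notation}

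We fix a hyperbolic metric on the surface and identify $\partial\Gamma$ with
$\RP^1=\R/\pi\Z$. We write $\gamma$ for $\rho(\gamma)$. We use the following
facts on Anosov representations \cite{La,Ba10,GW}.

\begin{itemize}
\item There are continuous equivariant maps $\xi$ and $\xi^*$ from
$\partial\Gamma$ to the projective plane and to its dual, with images $\Lambda$
and $\Lambda^*$, such that $\xi(x)\in\xi^*(y)$ if and only if $x=y$.
\item For $a\neq b$, the splitting
$\R^3=\xi(a)\oplus(\xi^*(a)\cap\xi^*(b))\oplus\xi(b)$ is dominated along the
geodesic flow; this is made explicit in (\ref{omega}) below. In particular, every
$\gamma\neq1$ has eigenvalues of three distinct moduli, and its eigenlines are
given by this splitting, $a$ and $b$ being its fixed points in $\partial\Gamma$.
\item Anosov representations form an open set, on which $\xi$ and $\xi^*$ vary
continuously.
\item If $\rho$ is not Hitchin, then $\Lambda$ is not null-homotopic. (Otherwise
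$\rho$ preserves a properly convex open set, and is Hitchin by \cite{CG}.)
\end{itemize}

From now on, $\rho$ is pure. Let $S=\R/2\pi\Z$. The map $\xi$ lifts to a curve
of unit vectors $v_x$, $x\in S$, with $v_{x+\pi}=-v_x$. Let $\varphi_y$ be the
unit linear form with kernel $\xi^*(y)$ such that
\[ \varphi_y(v_x)>0\quad\text{for } y<x<y+\pi .\]
The group $\Gamma$ acts on $S$ by the rule $\gamma v_x\in\R_{>0}\,v_{\gamma x}$.
This action lifts the action on $\partial\Gamma$. It is therefore the action on
half-lines of a cocompact lattice of $SL(2,\R)$, and it is minimal. We put
$[x,y,y']=\det(v_x,v_y,v_{y'})$, and we write $[a,\cdot,b]$ for the linear form
$\det(v_a,\cdot,v_b)$. We say that a linear form is positive (or zero) at
$y\in S$ when it is so at $v_y$.

The letters $c$ and $C$ denote positive constants which may change from line to
line, and $\asymp$ means equality up to such factors. Lebesgue measure on $\R$
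is written $|\cdot|$.

\begin{lem}\label{nosegment}
No arc of $\Lambda$ is contained in a line.
\end{lem}

\begin{proof}
Suppose that $\xi(I)\subset d$ for an open interval $I$. Choose $\gamma$ with
repelling point in $I$, and shrink $I$ so that the intervals $\gamma^nI$
increase. All the lines $\gamma^nd$ contain $\xi(I)$, so they are equal to $d$.
The union of the $\gamma^nI$ is dense. Hence $\Lambda=d$, and $\rho$ is not pure.
\end{proof}

\subsection{Leaves and chords}

The leaves of $\Phi$ in $\Omega$ are the components of $d\setminus\Lambda$, for
$d\notin\Lambda^*$. Fix such a line $d$ and consider the map
$y\mapsto d\cap\xi^*(y)$ from $\partial\Gamma$ to $d$. Its degree is odd, because
$\varphi_{y+\pi}=-\varphi_y$. The line $d$ meets $\Lambda$, and a point $\xi(a)$
of $d$ has $a$ as its only preimage. So the degree is $\pm1$, and the map orients
$d$. This orients $\Phi$.

If $d$ meets $\Lambda$ at a single point $\xi(a)$, it carries a single leaf, and
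we say that both ends of this leaf are $a$. Otherwise, let $(a,b)$ be a
complementary interval of $\xi^{-1}(d)$, lifted to $S$ with $a<b<a+\pi$. For
$a<y<b$ the point $d\cap\xi^*(y)$ is spanned by
\begin{equation}\label{positive}
\varphi_y(v_b)\,v_a-\varphi_y(v_a)\,v_b ,
\end{equation}
a combination of $v_a$ and $v_b$ with positive coefficients. These points fill
a leaf, oriented from $\xi(a)$ to $\xi(b)$, and every leaf over $d$ is obtained
once in this way. We call $a$ and $b$ its \emph{backward} and \emph{forward ends}.

\begin{defin}
A \emph{chord} is a pair $(a,b)$ of points of $S$, with $a<b<a+\pi$, such that
$[a,y,b]>0$ for all $y\in(a,b)$.
\end{defin}

Adding $\pi$ to its three arguments changes the sign of $[a,y,b]$. Chords are
therefore in bijection with the leaves having distinct ends.

For $x\in S$, choose a linear form $L_x$, continuous in $x$, such that
$\det(v_x,\cdot,\cdot)=L_x\wedge\varphi_x$. The \emph{slope}
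$\sigma_x(y)=L_x(v_y)/\varphi_x(v_y)$ is an affine coordinate of the line
$\xi(x)\xi(y)$ in the pencil at $\xi(x)$, the line $\xi^*(x)$ being at infinity.
We have
$[x,y,y']=\varphi_x(v_y)\varphi_x(v_{y'})(\sigma_x(y)-\sigma_x(y'))$. Hence, for
$x<y<y'<x+\pi$, the four numbers
\begin{equation}\label{signs}
[x,y,y'],\qquad \sigma_x(y)-\sigma_x(y'),\qquad \sigma_y(x)-\sigma_y(y'),\qquad
\sigma_{y'}(x)-\sigma_{y'}(y)
\end{equation}
have the same sign, exactly as if $\Lambda$ were the graph of a function.

We say that two pairs $(a,b)$ and $(a',b')$ \emph{cross} if, up to exchanging
them, $a<a'<b<b'<a+\pi$. This is an open condition.

\begin{lem}\label{cross}
If $(a,b)$ and $(a',b')$ are chords and $a<a'<b<b'<a+\pi$, then $(a,b')$ is a
chord.
\end{lem}

\begin{proof}
Since $[a,a',b]$ and $[a',b,b']$ are positive, (\ref{signs}) gives
$\sigma_b(a)>\sigma_b(a')>\sigma_b(b')$, and so $[a,b,b']>0$. For $y\in(a,b]$ we
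get $\sigma_a(y)\geq\sigma_a(b)>\sigma_a(b')$, that is, $[a,y,b']>0$. The case
$y\in[a',b')$ is symmetric.
\end{proof}

\begin{lem}\label{support}
Let $(c_1,c_1')$ and $(c_2,c_2')$ be overlapping open intervals in an arc of
length less than $\pi$. If both forms $[c_i,\cdot,c_i']$ are non-negative at the
four endpoints, then they define the same line.
\end{lem}

\begin{proof}
We may assume $c_1\leq c_2<c_1'$. Put $\sigma=\sigma_{c_2}$. From
$[c_2,c_1',c_2']\geq0$ we get $\sigma(c_1')\geq\sigma(c_2')$. If $c_1=c_2$, the
opposite inequality holds by symmetry. If $c_1<c_2$, then
$[c_1,c_2,c_1']\geq0\geq[c_1,c_2,c_2']$ gives
$\sigma(c_2')\geq\sigma(c_1)\geq\sigma(c_1')$. In both cases all the slopes are
equal.
\end{proof}

\begin{rem}\label{symmetry}
Reversing the orientation of $S$ and the sign of the determinant preserves the
set of chords, exchanges their two ends and reverses the orientation of $\Phi$.
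So every statement below has a counterpart in backward time, and we may assume
that $\Phi^t$ follows the orientation of $\Phi$. We also write $\Phi^t$ for the
lift of the flow to $\Omega$.
\end{rem}

\subsection{Frames}

A \emph{frame} is a triple $z=(a,x,b)$ in $S$ with $a<x<b<a+\pi$. The space $\cT$
of frames is a copy of $SL(2,\R)$, and $N=\Gamma\backslash\cT$ is compact. A frame
defines a projective coordinate $y\in\R$ on the arc $(a,a+\pi)$, in which
$a=-\infty$, $x=-1$ and $b=0$. Let $g^tz$ be the frame whose coordinate is $2^ty$,
and $u^{y_0}z$ the frame whose coordinate is $y-y_0$. On $N$, these are a double
covering of the geodesic flow (at speed $\log2$) and its unstable horocyclic flow.

Using a partition of unity, choose positive multiples $A_z$, $H_z$, $B_z$ of the
forms $-\varphi_b$, $[a,\cdot,b]$, $\varphi_a$, which depend continuously and
equivariantly on $z$. They are coordinates adapted to the splitting
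$\xi(a)\oplus(\xi^*(a)\cap\xi^*(b))\oplus\xi(b)$. The form $B_z$ is positive at
every $y\in\R$, and $A_z$ is positive at every $y<0$. Define two cocycles over
$g^t$ by
\[ (H/B)_{g^tz}=e^{\omega^+(z,t)}(H/B)_z,\qquad
   (H/A)_{g^tz}=e^{-\omega^-(z,t)}(H/A)_z .\]
The Anosov property says that $\omega^\pm(z,t)\geq ct-C$ for $t\geq 0$. After
averaging the logarithms of our normalisations along a long piece of orbit, we
may assume that
\begin{equation}\label{omega}
ct\leq\omega^\pm(z,t)\leq Ct\qquad(t\geq0).
\end{equation}

Let $\Theta(z)=(p_z,d_z)$ be the flag formed by the line $\{H_z=0\}$ and its point
$\{A_z=B_z\}$. We call $z$ a \emph{chord frame} if $(a,b)$ is a chord. In that
case, by (\ref{omega}), $t\mapsto\Theta(g^tz)$ is an increasing parametrisation of
the corresponding leaf. So $\Theta$ is injective on chord frames. By
(\ref{positive}) and the compactness of $N$, we can fix $R\geq4$ such that, for
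every frame $z$, each point $p_{g^tz}$ with $0\le t\le 1$ lies on a line
$\xi^*(y)$ with $y\in[-R/2,-2/R]$.

For $k\in\R$, we consider the functions of the coordinate $y\in\R$
\[ s_{z,k}(y)=\frac{H_z(v_y)+kA_z(v_y)}{B_z(v_y)},\qquad s_z=s_{z,0}.\]
They vanish at $0$. The function $s_{z,k}$ describes the curve as seen from the
point $\{B_z=0,\ H_z+kA_z=0\}$ of $\xi^*(a)$. In particular, $s_z$ is $\sigma_a$ up
to an increasing affine map, and $z$ is a chord frame if and only if $s_z>0$ on
$(-\infty,0)$. The \emph{clearance} of $z$ is
\[ \kappa(z)=\min_{[-R,-1/R]}s_z .\]
It is a continuous function on $N$, and $z$ is a chord frame if and only if
$\kappa(g^nz)>0$ for all $n\in\Z$.

When $z$ is understood, we put $w(y,t)=\exp(-\omega^+(u^yz,t))$.

\begin{lem}\label{renorm}
There is $k_0>0$ with the following property. Let $z$ be a frame, $|k|\leq k_0$,
$|y|\leq R$, $t\geq0$ and $z'=g^tu^yz$. Then
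\[ s_{z,k}(y+2^{-t}y')=s_{z,k}(y)+w'\,s_{z',k'}(y')\qquad\text{for all }y'\in\R,\]
where $w'\asymp w(y,t)$ and $|k'|\leq e^{-ct}$. If $k=0$, then $k'=0$.
\end{lem}

\begin{proof}
First let $t=0$. The point $P=\{B_z=0,\ H_z+kA_z=0\}$ is $\xi(a)$ when $k=0$. For
$k_0$ small, it therefore satisfies $H_{z'}+k'A_{z'}=0$ for some $k'$ with
$|k'|\leq1$, and $k'=0$ if $k=0$. The forms $H_z+kA_z-s_{z,k}(y)B_z$ and
$H_{z'}+k'A_{z'}$ both vanish at $P$ and at $\xi(y)$, so they are proportional. The
forms $B_z$ and $B_{z'}$ are proportional too. This gives the formula. The factor
$w'$ is positive for $k=0$, and by compactness $w'\asymp1$ if $k_0$ is small.
Applying $g^t$ multiplies $w'$ by $e^{-\omega^+}$ and $k'$ by $e^{-\omega^-}$.
\end{proof}

We measure distances in the affine chart $B_z=1$, on which $(H_z+k_0A_z)/B_z$ and
$H_z/B_z$ are affine coordinates. On an interval of length $\asymp1$ containing $0$,
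the oscillation of $s_{z',k'}$ is bounded above. That of $s_{z'}$ is also bounded
below, by Lemma \ref{nosegment} and compactness. Consequently
\begin{equation}\label{diam}
\diam\xi(I)\asymp w(y,t)\qquad\text{for every interval $I\ni y$ of length }\asymp2^{-t}.
\end{equation}

Let $\cD_n$ be the set of closed dyadic intervals of length $2^{-n}$. For
$I\in\cD_n$ with centre $y_I\in[-R,R]$, put $z_I=g^nu^{y_I}z$ and $w(I)=w(y_I,n)$.
In the frame $z_I$, the interval $I$ is $[-1/2,1/2]$; we denote by $4I$ the
concentric interval which becomes $[-2,2]$. By (\ref{diam}) and (\ref{omega}),
$w(I)\asymp w(y,n)$ for all $y\in I$, and
\begin{equation}\label{decay}
w(I')\leq Ce^{-cq}w(I)\qquad\text{if } I'\in\cD_{n+q}\text{ and } I'\subset I .
\end{equation}

\section{The visible part of the limit curve}

\subsection{Supporting lines}

\begin{lem}\label{contact}
There is $C_0$ such that, for every frame $z$ and every $q\geq1$, the set
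\[ \{y\in[-1,1] : s_z(y)=\min_{[-2,2]}s_z\}\]
meets at most $C_0q$ intervals of $\cD_q$.
\end{lem}

\begin{proof}
Let $c_0<\dots<c_l$ be points of this set at mutual distance at least $2^{-q}$. It
is enough to prove that $l\leq Cq$.

Put $L=H_z-(\min_{[-2,2]}s_z)B_z$. This form is non-negative on $[-2,2]$, and it is
a positive multiple of each $[a,\cdot,c_i]$. By (\ref{positive}), $v_{c_{i-1}}$ is a
positive combination of $v_a$ and $v_{c_i}$. So $L$ is also a positive multiple of
each $[c_{i-1},\cdot,c_i]$. Let $U$ be the largest closed arc of $S$ which contains
$[-2,2]$ and on which $L\geq0$. It is not the whole of $S$, since $L$ takes opposite
values at antipodal points. The stabiliser of $U$ in $\Gamma$ fixes a point of
$\partial\Gamma$, so it is trivial or cyclic.

Consider the frames $z_i=(a,c_{i-1},c_i)$. We have $z_i=g^{t_i}u^{c_i}z$ with
$-1\leq t_i\leq q$, so they all lie within distance $Cq$ of $z$, for an invariant
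metric on $\cT$. In the coordinate of $z_i$, the form $L$ is non-negative on
$[-3/2,1/2]$.

Cover $N$ once and for all by finitely many sets of very small diameter. Suppose
that $z_i$ and $z_j$ project into the same set, so that $\gamma z_j$ is very close
to $z_i$ for some $\gamma\in\Gamma$. Then Lemma \ref{support} applies to
$(c_{i-1},c_i)$ and $\gamma(c_{j-1},c_j)$, and shows that $L\circ\gamma^{-1}$ is a
multiple of $L$. The factor is positive, since both forms are non-negative on a
common interval, on which they do not vanish identically (Lemma \ref{nosegment}).
So $\gamma U$ is a maximal arc on which $L\geq0$. As it meets $U$, it equals $U$.

Fix $i$ and let $j$ vary. The interval $\gamma(c_{j-1},c_j)$ contains the midpoint
of $(c_{i-1},c_i)$, so distinct indices $j$ give distinct elements $\gamma$. These
elements lie in one cyclic group and move $z$ by at most $Cq$. Translation lengths
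in $\Gamma\setminus\{1\}$ are bounded below, so there are at most $Cq$ of them.
\end{proof}

\begin{cor}\label{thin}
For every $q\geq1$ there is $\epsilon_q>0$ such that, for every frame $z$ and every
$|k|\leq\epsilon_q$, the set
\[ \{y\in[-1,1] : s_{z,k}(y)\leq\min_{[-2,2]}s_{z,k}+\epsilon_q\}\]
meets at most $C_0q$ intervals of $\cD_q$.
\end{cor}

\begin{proof}
Otherwise, take counterexamples with $\epsilon_q\to0$. After extraction, the frames
converge in $N$, and the sets meet a fixed family of more than $C_0q$ closed
intervals. The limit frame contradicts Lemma \ref{contact}.
\end{proof}

\subsection{Records}

Fix a frame $z$ and $|k|\leq k_0$. Put $f=s_{z,k}$ and $f_*(y)=\min_{[-2,y]}f$. The
set of \emph{records} is the compact set
\[ \cR(z,k)=\{y\in[-1,1] : f(y)=f_*(y)\}.\]
The \emph{record measure} is the Stieltjes measure $\nu=-df_*$. It has no atoms, and
$\nu(Y)=|f(Y)|$ for every Borel set $Y$ of records. For a compact set
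$F\subset\cR(z,k)$, put
\[ Z_n(F)=\sum_{I\in\cD_n,\ I\cap F\neq\emptyset}w(I).\]

\begin{prop}\label{growth}
We have $\limsup_n Z_n(F)\leq C\nu(F)$, where $C$ does not depend on $z$, $k$ or $F$.
\end{prop}

\begin{proof}
Choose $q$ such that $C_0q\cdot Ce^{-cq}\leq1/2$, where $C$ and $c$ are the constants
of (\ref{decay}). Let $\delta>0$ be small compared with $\epsilon_q$. Let $n$ be
large, and let $I\in\cD_n$ meet $F$.

Assume first that $\nu(4I)\leq\delta w(I)$. Every record $y\in I$ satisfies
\[ f(y)=f_*(y)\leq f_*(\sup 4I)+\nu(4I)\leq\min_{4I}f+\delta w(I).\]
By Lemma \ref{renorm}, we can apply Corollary \ref{thin} in the frame $z_I$. At most
$C_0q$ of the intervals of $\cD_{n+q}$ contained in $I$ meet $F$, and their total
weight is at most $w(I)/2$.

If $\nu(4I)>\delta w(I)$, the total weight of all the intervals of $\cD_{n+q}$
contained in $I$ is at most $C2^q\delta^{-1}\nu(4I)$. The intervals $4I$ have bounded
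overlap, so we obtain
\[ Z_{n+q}(F)\leq\tfrac12 Z_n(F)+C\nu(F_n),\]
where $F_n$ is the $3\cdot2^{-n}$--neighbourhood of $F$. Since $\nu(F_n)$ tends to
$\nu(F)$, the proposition follows.
\end{proof}

\begin{lem}\label{clear}
Let $t\geq\log_2R$, $n=\lceil t+\log_2R\rceil$ and $\epsilon>0$. Then
\[ \nu\{y\in F : \kappa(g^tu^yz)<\epsilon\}\leq C(\epsilon+e^{-ct})Z_n(F).\]
\end{lem}

\begin{proof}
Let $y$ belong to this set, and let $I\in\cD_n$ contain $y$. By Lemma \ref{renorm},
there is $y''\in y+2^{-t}[-R,-1/R]$ such that
$f(y'')-f(y)\leq C(\epsilon+e^{-ct})w(I)$. We have $-2\leq y''\leq\inf I$, so
$f(y'')\geq f_*(\inf I)\geq f(y)$. Thus $f(y)$ lies in an interval of length
$C(\epsilon+e^{-ct})w(I)$ which depends only on $I$. Now sum over $I$.
\end{proof}

\subsection{Exposed points}

\begin{defin}
A point $b\in S$ is \emph{exposed} if $\sigma_b(y)\to-\infty$ as $y\uparrow b$. A
point $a\in S$ is \emph{backward exposed} if $\sigma_a(y)\to+\infty$ as
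$y\downarrow a$. We denote by $\cE$ the set of exposed points. A subset $Y$ of $S$ is
\emph{negligible} if $\xi(Y)$ has zero one-dimensional Hausdorff measure.
\end{defin}

The set $\cE$ is Borel and $\Gamma$--invariant. If $b$ is exposed, every line through
$\xi(b)$ other than $\xi^*(b)$ carries a leaf with forward end $b$. Since $s_{z,k}$ is
a locally Lipschitz function of $\xi(y)$, negligible sets are null for all record
measures.

\begin{lem}\label{criterion}
Let $z=(a,x,b)$. If $\kappa(g^nz)\geq n^{-2}$ for all large $n$, then $b$ is exposed.
If $\kappa(g^{-n}z)\geq n^{-2}$ for all large $n$, then $a$ is backward exposed.
\end{lem}

\begin{proof}
The ratio $H_z(v_y)/A_z(v_y)$ is a positive multiple of $\sigma_b(a)-\sigma_b(y)$. On
the interval $2^{-n}[-R,-1/R]$ it is at least $c\,e^{\omega^-(z,n)}\kappa(g^nz)$, which
tends to infinity. These intervals cover a left neighbourhood of $b$. In the same way,
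$s_z\geq e^{cn}\kappa(g^{-n}z)$ on $2^n[-R,-1/R]$.
\end{proof}

\begin{lem}\label{null}
Let $Y\subset\cE$ be a Borel set, and let $P$ be a point lying on none of the lines
$\xi^*(b)$, $b\in Y$. Then $Y$ is negligible if and only if the lines joining $P$ to
$\xi(Y)$ form a Lebesgue null set in the pencil at $P$.
\end{lem}

\begin{proof}
The projection $\pi$ from $P$ is locally Lipschitz, which gives one implication. If
$b\in Y$, the line $\xi(y)\xi(b)$ tends to $\xi^*(b)$ as $y\uparrow b$, and this limit
avoids $P$. So there is an integer $j$ such that
\[ \dist(\xi(y),\xi(b))\leq j\dist(\pi\xi(y),\pi\xi(b))\qquad\text{for }b-1/j<y<b .\]
Partition $Y$ according to $j$, and then into pieces of diameter less than $1/j$. On
the image of each piece, $\pi$ has a Lipschitz inverse. This gives the other
implication.
\end{proof}

\begin{prop}\label{typical}
Let $Y\subset S$ be a negligible Borel set. For Lebesgue almost every point of
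$\Omega$, the forward end of its leaf has a lift in $\cE\setminus Y$. In particular,
$\cE$ is not negligible.
\end{prop}

\begin{proof}
Fix $z$ and $|k|\leq k_0$. Apply Lemma \ref{clear} to $F=\cR(z,k)$, with $t$ an integer
and $\epsilon=t^{-2}$. By Proposition \ref{growth}, the Borel--Cantelli lemma and Lemma
\ref{criterion}, $\nu$--almost every record is exposed. Hence, for almost every real
$s$, all the records at which $s_{z,k}=s$ belong to $\cE\setminus Y$. The pair $(k,s)$
is a smooth chart on the space of lines, through the equation $H_z+kA_z-sB_z=0$. Let $z$
range over a countable dense subset of $\cT$. By Fubini's theorem, it remains to show that
the forward end of any leaf is such a record, $(k,s)$ being the coordinates of the line
$d$ of the leaf.

Take a frame $z'$ whose last entry $b$ lifts the forward end. Then
$d=\{H_{z'}+k'A_{z'}=0\}$ for some $k'$, and $s_{z',k'}$ has constant sign just to the
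left of $0$. Changing the lift changes this sign, so we may assume it positive. Replacing
$z'$ by $g^tz'$ with $t$ large, we get $|k'|<k_0/2$ and $s_{z',k'}>0$ on $[-3,0)$. Every
frame $z$ close enough to $z'$ then has the required property.
\end{proof}

\section{Existence of physical measures}\label{physical}

\subsection{Invariant measures of the geodesic flow}

A \emph{box} is a neighbourhood $Q$ of a frame $z_Q$ which is a product of three open arcs
and embeds in $N$. We put $f_Q=s_{z_Q,k_0}$, and we let $\nu_Q$ be the record measure of
$(z_Q,k_0)$, restricted to $[-1,1]$. Let $X_Q$ be the set of last entries $b$ of the frames
$z\in Q$ for which $s_z\geq0$ on $[-3,0]$.

\begin{lem}\label{box}
If $Q$ is small enough, then $X_Q\subset\cR(z_Q,k_0)$, and
\[ \dist(\xi(b),\xi(b'))\leq C|f_Q(b)-f_Q(b')|\qquad\text{for all }b,b'\in X_Q .\]
\end{lem}

\begin{proof}
Let $b\in X_Q$ come from the frame $z$. The form $H_{z_Q}+k_0A_{z_Q}-f_Q(b)B_{z_Q}$ vanishes
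at $b$. So it equals $c_1H_z+c_2A_z$, with $(c_1,c_2)$ close to $(1,k_0)$. In the coordinate
of $z_Q$, both $H_z$ and $A_z$ are non-negative on $[-2,b]$. Hence
$f_Q(y)-f_Q(b)\geq c\dist(\xi(y),\xi(b))$ on this interval.
\end{proof}

We fix finitely many such boxes covering $N$.

\begin{prop}\label{measure}
Let $E\subset\cE$ be a $\Gamma$--invariant Borel set which is not negligible. There is a
$g^t$--invariant probability measure $\mu$ on $N$ such that:
\begin{enumerate}
\item[(i)] $\mu\{\kappa<\epsilon\}\leq C\epsilon$ for every $\epsilon>0$;
\item[(ii)] for each box $Q$, the image of $\mu|_Q$ by $(a,x,b)\mapsto(a,b)$ is at most
$\zeta_Q\otimes\nu_Q|_E$, where $\zeta_Q$ is a measure of total mass at most $C$.
\end{enumerate}
The constant $C$ does not depend on $E$.
\end{prop}

\begin{proof}
Let $b$ be exposed and let $a\in(b-\pi,b)$. By (\ref{signs}), $\sigma_a(y)>\sigma_a(b)$ for
$y$ just to the left of $b$. So countably many sets $\cR(z,0)$ cover $\cE$. By Lemma
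\ref{null}, there are a frame $z$ and a compact set $F\subset E\cap\cR(z,0)$ with $\nu(F)>0$.
Let $\mu$ be a limit, as the integer $T$ tends to infinity, of the probability measures
\[ \mu_T=\frac1{T\nu(F)}\int_0^T\!\!\int_F\delta_{g^tu^yz}\,d\nu(y)\,dt \]
on $N$. It is invariant. The set $\{\kappa<\epsilon\}$ is open, so (i) follows from Lemma
\ref{clear} and Proposition \ref{growth}.

Let $n\geq2$, and let $I\in\cD_n$ meet $F$. The frames $g^tu^yz$ with $y\in I\cap F$ and
$n\leq t\leq n+1$ stay within bounded distance of $z_I$. They therefore meet a bounded number
of translates $\gamma Q$. Fix one of these, and consider those frames $z'=\gamma^{-1}g^tu^yz$
which lie in $Q$. They all have the same first entry $\gamma^{-1}a$. Since $y$ is a record in
$E$, their last entries $\gamma^{-1}y$ lie in $X_Q\cap E$. For two such points $y_1$, $y_2$,
Lemmas \ref{renorm} and \ref{box} give
\[ |s_z(y_1)-s_z(y_2)|\leq Cw(I)\,|f_Q(\gamma^{-1}y_1)-f_Q(\gamma^{-1}y_2)| .\]
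Hence the image of $\nu\otimes dt$ by the two ends of $z'$ is at most
$Cw(I)\,\delta_{\gamma^{-1}a}\otimes\nu_Q|_E$.

Sum over $\gamma$, $I$ and $n$. Up to a measure of mass $O(1/T)$, the image of $\mu_T|_Q$ is at
most $\zeta_T\otimes\nu_Q|_E$, where $\zeta_T$ has mass at most
$C(T\nu(F))^{-1}\sum_{n<T}Z_n(F)$. By Proposition \ref{growth}, the upper limit of this mass is
bounded independently of $E$. Since $Q$ is open, a limit $\zeta_Q$ of the $\zeta_T$ satisfies (ii).
\end{proof}

By (i), the Borel--Cantelli lemma and Lemma \ref{criterion}, $\mu$--almost every frame is a chord
frame with $a$ backward exposed and $b$ exposed. By (ii), almost every frame has $b\in E$, and
\begin{equation}\label{frostman}
\mu\{(a,x,b)\in Q : \xi(b)\in D\}\leq C\diam D
\end{equation}
for every Borel set $D\subset\RP^2$. In particular, $b$ almost surely avoids any given negligible set.

Property (ii) also gives $\sum_Q\nu_Q(E)\geq1/C$. The measures $\nu_Q$ are finite, so there is a
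bound on the number of disjoint invariant Borel subsets of $\cE$ which are not negligible. Take a
partition
\[ \cE=E_1\sqcup\dots\sqcup E_r \]
into such sets, with $r$ maximal. Then every invariant Borel function on $E_i$ is constant outside
a negligible set. Let $\mu_i$ be a measure given by Proposition \ref{measure} for $E_i$.

\begin{lem}\label{hopf}
The measure $\mu_i$ is ergodic. For all $b\in E_i$ outside a negligible set, the forward
$g^t$--orbit of every frame ending at $b$ is equidistributed with respect to $\mu_i$.
\end{lem}

\begin{proof}
Two orbits of $g^t$ with the same end $b$ are forward asymptotic, up to a shift of time. The upper
and lower forward averages of a continuous function on $N$ are thus $\Gamma$--invariant Borel
functions of $b$. They are constant on $E_i$ outside a negligible set, hence constant
$\mu_i$--almost everywhere. We conclude by Birkhoff's theorem.
\end{proof}

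\subsection{The time change}

For a chord frame $z$, define $\tau(z,t)$ by $\Phi^{\tau(z,t)}\Theta(z)=\Theta(g^tz)$. The next
proposition bounds the time lost by an orbit which grazes $\Lambda$.

\begin{prop}\label{time}
For every chord frame, $\tau(z,1)\leq C\kappa(z)^{-1/2}$.
\end{prop}

\begin{proof}
By the choice of $R$, the piece of leaf from $\Theta(z)$ to $\Theta(g^1z)$ consists of flags
$(d_z\cap\xi^*(y),d_z)$ with $y\in W=[-R/2,-2/R]$. For $y\in W$, let $n(y)$ be the least integer
$n\geq0$ such that $s_z(y)\geq w(y,n)$. By (\ref{omega}),
\begin{equation}\label{depth}
s_z(y)\asymp w(y,n(y))\qquad\text{and}\qquad e^{c_1n(y)}\leq C/\kappa(z),
\end{equation}
where $c_1$ is the constant $c$ of (\ref{omega}). Let $\mathcal N_n$ be the set of intervals of
$\cD_n$ which contain a point $y\in W$ with $n(y)=n$.

We first show that $\tau(z,1)\leq C\sum_n\#\mathcal N_n$. Put $z'=g^{n(y)}u^yz$. By Lemma
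\ref{renorm}, $d_z$ is the line $\{H_{z'}+hB_{z'}=0\}$ with $h\asymp1$, and $\xi^*(y)$ is
$\{A_{z'}=0\}$. Now for any frame $z'=(a',x',b')$ and any $h>0$, the flag defined by these two
equations lies in $\Omega$. Indeed, its point lies on $\xi^*(b')$ and is not $\xi(b')$, while its
line contains $\xi(a')$ and is not $\xi^*(a')$. So there is a fixed compact set $\Delta\subset\Omega$
such that all the flags arising from one interval of $\mathcal N_n$ lie in one translate of $\Delta$.
The vector field does not vanish on $\Delta$, and projective lines have finite length. The total time
spent in $\Delta$ by the flags over any one line is therefore bounded. This proves the claim.

It remains to count. Choose $q$ with $C_0q\leq e^{c_1q/2}$. Fix $n$, and let $I\in\cD_j$ contain a
point $y\in W$ with $n(y)=n$. If $j$ exceeds a constant $j_0$, then $4I\subset(-\infty,0)$, where $s_z$
is positive. For $j_0\le j\leq n$ we thus have
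\[ s_z(y)-\min_{4I}s_z\leq s_z(y)\leq Ce^{-c_1(n-j)}w(I).\]
If $n-j$ also exceeds a constant, Corollary \ref{thin} applies in the frame $z_I$, and all such points
$y$ of $I$ meet at most $C_0q$ intervals of $\cD_{j+q}$. By induction on $j$, in steps of $q$, we get
$\#\mathcal N_n\leq C(C_0q)^{n/q}\leq Ce^{c_1n/2}$. Sum over the values of $n$ allowed by (\ref{depth}).
\end{proof}

By Proposition \ref{measure}(i), the number $\bar\tau_i=\int\tau(z,1)\,d\mu_i$ is finite. We can
therefore perform the usual time change, and define a probability measure $m_i$ on $M$ by
\[ \int\psi\,dm_i=\frac1{\bar\tau_i}\int_N\int_0^{\tau(z,1)}\psi(\Phi^s\Theta(z))\,ds\,d\mu_i(z).\]
It is invariant and ergodic for $\Phi^t$. For $\mu_i$--almost every $z$, the ratio $\tau(z,t)/t$ tends to
$\bar\tau_i$, and $\Theta(z)$ lies in the basin of $m_i$. Since $\Theta$ is injective on chord frames,
distinct ergodic measures on $N$ give distinct measures on $M$.

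\begin{lem}\label{stable}
For $\mu_i$--almost every $z=(a,x,b)$, every leaf with forward end $b$ lies in the basin of $m_i$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$ such that $G=\{\kappa\geq\epsilon\}$ has positive measure. For $z'\in G$, the point
$p_{z'}$ lies on a line $\xi^*(y)$ with $s_{z'}(y)>0$, so it is not on $\Lambda$. Hence $\Theta(G)$ is
contained in $\Omega$, and it is compact modulo $\Gamma$. By Birkhoff's theorem, for almost every $z$ there
are times $t_j$ with $g^{t_j}z\in G$, $t_{j+1}\geq t_j+1$ and $t_{j+1}/t_j\to1$. Put $\tau_j=\tau(z,t_j)$ and
$F_j=\Theta(g^{t_j}z)$. Then $\tau_{j+1}-\tau_j=o(t_j)$.

A leaf with forward end $b$ lies over a line $d=\{H_z+kA_z=0\}$. It contains all the points of $d$ at which
$A_z/B_z$ is positive and small. In the frame $g^{t_j}z$, the equation of $d$ has the same form, with $k$
multiplied by $e^{-\omega^-(z,t_j)}$. Let $F_j'$ be the flag over $d$ whose point satisfies $A=B$ in this
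frame. For large $j$ it belongs to our leaf, and $\dist(F_j,F'_j)\leq C|k|e^{-ct_j}$ for a
$\Gamma$--invariant metric on $\Omega$.

Since $M$ is compact, $\Phi^s$ is $e^{Cs}$--Lipschitz. So $\Phi^sF_j$ and $\Phi^sF'_j$ remain within distance
$e^{-ct_j/2}$ for $0\leq s\leq\tau_{j+1}-\tau_j$, when $j$ is large. In particular,
$\Phi^{\tau_{j+1}-\tau_j}F'_j$ and $F'_{j+1}$ are two flags over $d$ at distance $O(e^{-ct_j/2})$. They
therefore differ by a flow time of the same order. These errors are summable. Hence the two orbits are forward
asymptotic after a shift of time.
\end{proof}

\subsection{Proof of Theorem A}

Choose a $\Gamma$--invariant $\sigma$--compact set of frames, of full $\mu_i$--measure, which satisfy Lemma
\ref{stable} and end in $E_i$. Their ends form an invariant Borel set $E_i'\subset E_i$. It is not negligible,
by (\ref{frostman}), so $E_i\setminus E_i'$ is negligible. By Proposition \ref{typical}, the basins of
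$m_1,\dots,m_r$ cover almost all of $M$.

Let $Y\subset E_i'$ be a non-negligible Borel set of small diameter. By Lemma \ref{null}, applied to an open set
of points $P$, the lines meeting $\xi(Y)$ form a set of positive measure. Each of the lines so obtained carries a
leaf with forward end in $Y$. So the basin of $m_i$ has positive volume.

The lines $H_z+kA_z-sB_z=0$ give coordinates $(k,s)$ transverse to the flow at $\Theta(z)$. In the frame $g^tz$ the
same line has coordinates $(e^{-\omega^-(z,t)}k,\,e^{\omega^+(z,t)}s)$. Over the set $G$ of the previous proof, these
coordinates are uniformly comparable with the transverse metric of $M$. The transverse Lyapunov exponents of $m_i$ are
therefore
\[ \chi_i^\pm=\pm\frac1{\bar\tau_i}\int\omega^\pm(z,1)\,d\mu_i ,\]
and $\chi_i^-<0<\chi_i^+$ by (\ref{omega}).

A frame whose orbit stays close to that of $z$ up to time $t$ has its last entry within $C2^{-t}$ of that of $z$. By
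(\ref{diam}) and (\ref{frostman}), these frames form a set of $\mu_i$--measure at most $Ce^{-\omega^+(z,t)}$. The entropy
is the mean exponential decay rate of the measure of such dynamical balls \cite{BK}, so
$h(\mu_i)\geq\int\omega^+(z,1)\,d\mu_i$. Abramov's formula $h(m_i)=h(\mu_i)/\bar\tau_i$ \cite{Ab} gives
$h(m_i)\geq\chi_i^+$. Ruelle's inequality $h(m_i)\leq\chi_i^+$ \cite{Ru} completes the proof. \qed

\section{Periodic orbits}\label{periodic}

A periodic orbit $\theta$ lifts to a leaf of $\Omega$ whose stabiliser is non-trivial. An element $\gamma\neq1$ preserves
only one line outside $\Lambda^*$, the one joining its attracting and repelling points. So the leaf corresponds to a chord
$(a,b)$, and its stabiliser is generated by an element $\gamma$ with $\gamma z=g^Tz$ and $T>0$, for all frames $z=(a,x,b)$.
By the computation above, the multipliers of $\theta$ are
\[ J(\theta)=e^{\omega^+(z,T)}=\lambda_1/\lambda_2\qquad\text{and}\qquad e^{-\omega^-(z,T)}=\lambda_3/\lambda_2 ,\]
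where $\lambda_1>\lambda_2>\lambda_3>0$ are the eigenvalues of $\gamma$. Thus $\theta$ is a hyperbolic saddle. We also write
$J(\gamma)=\lambda_1/\lambda_2$.

We say that a frame $z$ is \emph{$\epsilon$--robust} if $H_z\geq\epsilon A_z$ on $[-2,0)$ and $H_z\geq\epsilon B_z$ on
$(-\infty,-1/2]$. A chord frame with $a$ backward exposed and $b$ exposed is $\epsilon$--robust for some $\epsilon>0$. This
applies to $\mu_i$--almost every frame.

\begin{lem}\label{closing}
Let $\epsilon,\delta>0$. Suppose that $z$ and $g^tz$ are $\epsilon$--robust, that $t$ is large, and that $\gamma^{-1}g^tz$ is
close enough to $z$, in terms of $\epsilon$ and $\delta$ only. Then there are a chord frame $z_\gamma$ and $T$ with
$|T-t|<\delta$, such that $\gamma z_\gamma=g^Tz_\gamma$ and $\dist(g^sz_\gamma,g^sz)<\delta$ for $0\leq s\leq t$.
\end{lem}

\begin{proof}
We may decrease $\delta$. Anosov's closing lemma for the geodesic flow gives a frame $z_\gamma=(a_\gamma,x_\gamma,b_\gamma)$
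with all the required properties, except that we must check that it is a chord frame.

Let $A,H,B$ be the coordinates of $z$, and put $A'=e^{\omega^-(z,t)}A$ and $B'=e^{-\omega^+(z,t)}B$. Then $(A',H,B')$ is a
positive multiple of the coordinate system of $g^tz$. Since $z_\gamma$ is close to $z$, and $g^tz_\gamma$ is close to $g^tz$,
we have
\[ |H|,\ |B'|\leq C\delta A\quad\text{at }a_\gamma,\qquad\qquad |H|,\ |A|\leq C\delta B'\quad\text{at }b_\gamma .\]
Hence there is a form $L=H+\alpha A+\beta B'$ vanishing at $a_\gamma$ and $b_\gamma$, with $|\alpha|,|\beta|\leq C\delta$.
Being close to $H$, it is a positive multiple of $[a_\gamma,\cdot,b_\gamma]$.

On the interval $[-2,-2^{-t-1}]$, robustness gives $H\geq\epsilon A>0$ and $H\geq\epsilon B'>0$. So $L$ is positive there when
$\delta$ is small. This interval contains $[x_\gamma,\gamma x_\gamma]$, which is a fundamental domain for $\gamma$ in
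$(a_\gamma,b_\gamma)$. Since the sign of $[a_\gamma,y,b_\gamma]$ is $\gamma$--invariant, $(a_\gamma,b_\gamma)$ is a chord.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Poincar\'e recurrence and Lemma \ref{closing}, $\mu_i$--almost every frame is a limit of periodic chord frames. As $\Theta$
is continuous, the closure of the periodic orbits contains the support of $m_i$.

\emph{Divergence.} Let $G$ be a set of $\epsilon$--robust frames, of positive $\mu_1$--measure and very small diameter, inside a
box. By ergodicity, $\int^\infty\mu_1(G\cap g^{-t}G)\,dt=\infty$, the intersection being taken in $N$. Fix $\gamma$, and consider
the pairs $(z,t)$ with $z\in G$, $t$ large and $g^tz\in\gamma G$. If there are any, Lemma \ref{closing} applies. All these pairs
then have $t$ within $1$ of $T$, and the last entry of $z$ within $C2^{-T}$ of $b_\gamma$. By (\ref{diam}) and (\ref{frostman}),
they form a set of $\mu_1\otimes dt$--measure at most $C/J(\gamma)$. Hence $\sum1/J(\gamma)$ diverges, the sum being taken over
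the elements which translate forwards along a chord having a frame near $G$. A periodic orbit $\theta$ accounts for at most
$C\log J(\theta)$ primitive elements of this kind, together with their powers. So $\sum_\theta\log J(\theta)/J(\theta)$ diverges.
It follows that there are infinitely many periodic orbits, and that $\sum_\theta J(\theta)^{-s}$ diverges for $s<1$.

\emph{Convergence.} For each periodic orbit $\theta$, choose the frame $z=(a,x,b)$ in one of the boxes $Q$, and let $n$ be the
integer part of $T$. By Lemma \ref{box}, $b$ belongs to $\cR(z_Q,k_0)$. Let $I\in\cD_n$ contain $b$, in the coordinate of $z_Q$.
Applying (\ref{diam}) in the frames $z_Q$ and $z$, we get $w(I)\asymp1/J(\theta)$. Moreover, $\gamma z=g^Tz$ is within bounded
distance of $z_I$, so a bounded number of orbits give the same pair $(Q,I)$. For $s>1$ we obtain
\[ \sum_\theta J(\theta)^{-s}\leq C\sum_Q\sum_n e^{-c(s-1)n}\,Z_n(\cR(z_Q,k_0)),\]
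which is finite by Proposition \ref{growth}.
\end{proof}

\section{Ergodicity}\label{ergodic}

\subsection{Fans of chords}

Let $K_i$ be the set of pairs $(a,b)$ whose frames project into the support of $\mu_i$. It is $\Gamma$--invariant.

\begin{lem}\label{fan}
For $\mu_i$--almost every frame $(a,x,b)$, the following holds: for Lebesgue almost every $s\in\R$, there is a chord $(a,b')$ in
$K_i$ such that $\sigma_a(b')=s$ and $b'\in E_i$.
\end{lem}

\begin{proof}
For $z=(a,x,b)$, let $\Sigma_z$ be the set of values $s_z(b')$, where $(a,b')$ is a chord in $K_i$ with $b'\in E_i$. Almost surely
$(a,b)$ itself is such a chord, so $0\in\Sigma_z$. Fix $a$. By Lebesgue's density theorem and Lemma \ref{null}, the points $b'$
whose value is not a density point of $\Sigma_z$ form a negligible set. By Proposition \ref{measure}(ii) and Fubini's theorem, $0$
is a density point of $\Sigma_z$ for almost every $z$.

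We have $\Sigma_{g^tz}=e^{\omega^+(z,t)}\Sigma_z$. So, for each integer $l$, the function $z\mapsto|[-l,l]\setminus\Sigma_z|$ on $N$
tends to zero along almost every forward orbit. Since $\mu_i$ is invariant, this function vanishes almost everywhere.
\end{proof}

We call a chord $(a,b)$ of $K_i$ \emph{generic} if $a$ is backward exposed and satisfies the conclusion of Lemma \ref{fan}. Generic
chords are dense in $K_i$. Note that a chord issued from $a$ is determined by its slope $s$: it ends at the first point of $(a,a+\pi)$
where $\sigma_a=s$.

\begin{lem}\label{nocross}
If $i\neq j$, no element of $K_i$ crosses an element of $K_j$.
\end{lem}

\begin{proof}
Otherwise, up to exchanging $i$ and $j$, there are generic chords $(a,b)\in K_i$ and $(a',b')\in K_j$ with $a<a'<b<b'<a+\pi$. The
minimum of $\sigma_{a'}$ on $(a',b]$ is larger than $\sigma_{a'}(b')$. Almost every slope between these two values gives a chord
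$(a',b'')$ with $b''\in(b,b')\cap E_j$. These points $b''$ form a set which is not negligible. By Lemma \ref{cross}, all the pairs
$(a,b'')$ are chords, and by Lemma \ref{null} their slopes form a set of positive measure. But almost every slope at $a$ gives a chord
ending in $E_i$, a contradiction.
\end{proof}

\begin{lem}\label{mustcross}
Assume that for $\mu_i$--almost every frame $(a,x,b)$, almost every real number is also the slope $\sigma_b(a'')$ of a chord $(a'',b)$
of $K_i$. Then for every $j$, including $j=i$, some element of $K_i$ crosses an element of $K_j$.
\end{lem}

\begin{proof}
We include the new property in the definition of the generic chords of $K_i$. Suppose that the conclusion fails. Let $a'$ be the
backward end of a generic chord of $K_j$, and let $V=(a',a'+\pi)$. The function $\sigma_{a'}$ is unbounded above and below on $V$. The
ends $b'$ of the chords $(a',b')$ of $K_j$ accumulate at both ends of $V$.

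Let $U$ be the union of the open intervals $(a,b)$, over the pairs of $K_i$ with $a'<a<b<a'+\pi$. It is also the union of the generic
ones. It is not empty, because $\Gamma$ can shrink any arc of length less than $\pi$ and acts minimally on $S$. It contains none of the
points $b'$, since there is no crossing. So a component $(a_*,b_*)$ of $U$ is relatively compact in $V$.

By Lemma \ref{cross}, the union of two overlapping chords in $V$ is a chord. By compactness, there are thus chords $(a_n,b_n)$ which
exhaust $(a_*,b_*)$, where $a_n$ is the backward end of a generic chord of $K_i$, and $b_n$ is the forward end of a generic chord of $K_i$.

We claim that $L=[a_*,\cdot,b_*]$ is non-negative on $V$. On $[a_*,b_*]$ this follows by passing to the limit. Suppose that $L$ is
negative at some $y\in(b_*,a'+\pi)$, that is, $\sigma_{a_*}(y)<\sigma_{a_*}(b_*)$. The minimum of $\sigma_{a_n}$ on $(a_n,b_*]$ is attained
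on $[b_n,b_*]$, so it tends to $\sigma_{a_*}(b_*)$. For large $n$ it therefore exceeds $\sigma_{a_n}(y)$. By Lemma \ref{fan}, some slope
between these two values gives a chord $(a_n,b'')$ of $K_i$, with $b_*<b''<y$. Then $b_*\in U$, which is absurd. The case $y\in(a',a_*)$ is
symmetric, using the chords which end at $b_n$. This proves the claim.

The form $L$ takes opposite values at $a'$ and $a'+\pi$, so it vanishes at $a'$. Hence $L=\alpha L_{a'}+\beta\varphi_{a'}$, and
$\alpha\neq0$ because $L$ vanishes at $a_*$. The inequality $\alpha\sigma_{a'}+\beta\geq0$ on $V$ contradicts the fact that $\sigma_{a'}$ is
unbounded in both directions.
\end{proof}

\subsection{Volume preserving flows}

Suppose first that $\rho$ fixes a vector $e\neq0$. The eigenvalue $1$ is then the middle eigenvalue of every $\gamma\neq1$, so $\Lambda^*$ is
the pencil of lines through $[e]$. The other lines are given by the linear forms taking the value $1$ at $e$. These forms make up an affine
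plane, on which $\Gamma$ preserves an area form. This area form pulls back to a closed $2$--form on $M$ whose kernel is tangent to $\Phi$. So
$\Phi^t$ preserves a smooth volume, as stated in Theorem~C.

\begin{prop}\label{volume}
If $\Phi^t$ preserves a smooth probability measure $m$, then $r=1$ and $m=m_1$. Moreover, two elements of $K_1$ cross.
\end{prop}

\begin{proof}
By Theorem A and dominated convergence, $m$ is a combination of the $m_i$ with positive coefficients. By Remark \ref{symmetry}, the same holds
for the measures obtained from the reversed flow. The ergodic decomposition is unique, so the two families of measures coincide, on $M$ and
hence on $N$. Thus $\mu_1$ also satisfies the backward version of Lemma \ref{fan}, which contains the hypothesis of Lemma \ref{mustcross}. The
proposition follows from Lemmas \ref{nocross} and \ref{mustcross}.
\end{proof}

Together with Theorems A and B, this proves the first part of Theorem C.

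\subsection{Small deformations}

\begin{prop}\label{open}
Let $\rho$ be as in Proposition \ref{volume}. Then $r=1$ for all the representations close enough to $\rho$.
\end{prop}

\begin{proof}
Let $\rho_n\to\rho$. For large $n$, $\rho_n$ is pure and induces the same action on $S$ as $\rho$. Its limit maps converge uniformly to those of
$\rho$. We use the same partition of unity and the same averaging for all $n$. Then the forms $A_z$, $H_z$, $B_z$ converge, and the constants in
(\ref{omega}), Lemma \ref{renorm}, (\ref{diam}) and Lemma \ref{box} can be taken independent of $n$. Proposition \ref{growth} uses Corollary
\ref{thin} for a single value of $q$. For this value, the corollary holds for $\rho_n$ when $n$ is large, with the same $C_0$ and with
$\epsilon_q/2$, because the functions $s_{z,k}$ converge uniformly on $[-2,2]$. So the constants in Proposition \ref{measure}(i) and in
(\ref{frostman}) are independent of $n$.

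Suppose that $r\geq2$ for every $\rho_n$, and let $\mu_1^n$, $\mu_2^n$ be two of its measures. Any limit $\mu$ of either sequence is invariant, and
satisfies Proposition \ref{measure}(i) and (\ref{frostman}) for $\rho$. So the last entry of $\mu$--almost every frame is exposed and avoids any given
negligible set. Since $\cE=E_1$, Lemma \ref{hopf} shows that $\mu=\mu_1$. Two elements of $K_1$ cross, and crossing is an open condition. For large $n$,
the supports of $\mu_1^n$ and $\mu_2^n$ therefore contain crossing pairs. This contradicts Lemma \ref{nocross}.
\end{proof}

\begin{proof}[End of the proof of Theorem C]
Let $\rho_n$ be pure representations converging to $j\oplus1$. It is enough to show that $r=1$ along a subsequence. The limit curves converge to the line
$d_\infty$ on which the third coordinate vanishes. Fix two distinct points of $\partial\Gamma$. After conjugating $\rho_n$ by matrices tending to the
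identity, we may assume that their images lie on $d_\infty$. Let $h_n>0$ be the maximum of the absolute value of the third coordinate of the vectors $v_x$
for $\rho_n$. It tends to zero. Write in blocks
\[ \rho_n(\gamma)=\begin{pmatrix}j_n(\gamma)&\beta_n(\gamma)\\ \alpha_n(\gamma)&\delta_n(\gamma)\end{pmatrix}.\]
This matrix maps the two chosen points into the limit curve, so $\alpha_n(\gamma)=O(h_n)$. Conjugation by $\mathrm{diag}(1,1,1/h_n)$ divides $\alpha_n$ by
$h_n$ and multiplies $\beta_n$ by $h_n$. A subsequence of these conjugates thus converges to a representation
\[ \rho_\infty=\begin{pmatrix}j&0\\ \alpha&1\end{pmatrix},\]
which fixes a vector. It is Anosov and not Hitchin, since it has conjugates arbitrarily close to $j\oplus1$. Its limit curve is the limit of the rescaled
curves. This curve contains two points of $d_\infty$ and a point outside $d_\infty$, so it is not a line. Hence $\rho_\infty$ is pure, and Proposition
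\ref{open} applies to it. Since $r$ is invariant under conjugation, we are done.
\end{proof}

\section{Conclusion}

The tautological flows of pure representations are not Anosov, yet almost all their orbits behave as in a hyperbolic system. The following points are not
settled by this paper.

\medskip\noindent\textbf{Question 1}\quad Is $r=1$ for every pure representation? Lemma \ref{mustcross} needs complete fans of chords in both directions of
time. We obtained them from an invariant volume, and we have no substitute for strongly dissipative flows.

\medskip\noindent\textbf{Question 2}\quad Are the measures $m_i$ mixing for every parametrisation of $\Phi$? If so, at what rate?

\medskip\noindent\textbf{Question 3}\quad Theorem B gives the growth exponent of the periodic orbits. Is the number of orbits with $J(\theta)\leq X$
asymptotic to a constant multiple of $X/\log X$?

\medskip\noindent\textbf{Question 4}\quad The leaves whose two ends coincide are invisible to the measures $m_i$. Their closure is the invariant set of
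\cite[Question 2]{Ba01}. Can the dynamics on this set be described by a geodesic lamination, as the proof of Lemma \ref{contact} suggests?

\end{document}
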